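\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bth}{\boldsymbol{\theta}}
\allowdisplaybreaks

\begin{document}
\title[The mean square formula in the divisor problem]{The exact power of the logarithm in the mean square formula for the Dirichlet divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(x)$ be the remainder in Cram\'er's formula for the mean square of the error term in the Dirichlet divisor problem. Lau and Tsang proved that $F(x)=\Omega_{-}(x\log^2x)$ and, improving on Tong and Preissmann, that $F(x)\ll x\log^3x\,\log\log x$. The correct power of the logarithm has remained unknown. We show that it is $2$, by proving that $F(x)\ll x\log^2x\,(\log\log x)^3$. This is deduced from an estimate for the additive divisor sum twisted by a rapidly oscillating exponential. That estimate in turn rests on an averaged form of Vinogradov's method, which applies to exponential sums much shorter than those in the Vinogradov--Korobov range.
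\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The error term in the Dirichlet divisor problem is defined by
\begin{align*}
\Delta(x):=\sum_{n\leq x}d(n)-x(\log x+2\gamma-1),
\end{align*}
where $d(n)$ is the number of divisors of $n$ and $\gamma$ is Euler's constant. Dirichlet showed that $\Delta(x)\ll\sqrt{x}$, and it is conjectured that the exponent $1/2$ can be replaced by any number greater than $1/4$. The main evidence for this is the mean square formula
\begin{align}\label{meansquare}
\int_1^x\Delta^2(u)\,du=\frac{\zeta^4(3/2)}{6\pi^2\zeta(3)}\,x^{3/2}+F(x),
\end{align}
which Cram\'er \cite{cramer} established in 1922 with $F(x)\ll_\epsilon x^{5/4+\epsilon}$.

Finding the order of magnitude of $F(x)$ is a classical problem. Tong \cite{tong} proved in 1956 that $F(x)\ll x\log^5x$, and a simpler proof was later found by Meurman \cite{meurman}. Using the Hilbert inequality of Montgomery and Vaughan \cite{mv}, Preissmann \cite{preissmann} obtained $F(x)\ll x\log^4x$ in 1988. The best bound we are aware of was given in 2009 by Lau and Tsang \cite{lt2009}:
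\begin{align}\label{ltupper}
F(x)\ll x\log^3x\,\log\log x.
\end{align}
In the other direction, the same authors \cite{lt1995} had shown in 1995 that
\begin{align*}
\int_2^XF(x)\,dx=-\frac{1}{8\pi^2}X^2\log^2X+O(X^2\log X),
\end{align*}
and hence that
\begin{align}\label{ltlower}
F(x)=\Omega_{-}(x\log^2x).
\end{align}
Tsang \cite{tsang2} then proved that $F(x)\sim-x\log^2x/(4\pi^2)$ outside a set of density zero. More on the subject can be found in the surveys of Tsang \cite{tsangsurvey} and Zhai \cite{zhai}.

These results determine the power of $x$, but leave a question open: \emph{what is the correct power of $\log x$?} By \eqref{ltupper} and \eqref{ltlower}, it lies between $2$ and $3$. Our main theorem, proved in Section \ref{sec-mean}, shows that the lower bound gives the right answer.

\begin{theorem}\label{main}
For $x\geq16$,
\begin{align*}
F(x)\ll x\log^2x\,(\log\log x)^3.
\end{align*}
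\end{theorem}

Combining this with \eqref{ltlower}, we get the following.

\begin{corollary}\label{exponent}
The estimate $F(x)\ll_\beta x\log^\beta x$ is true for every $\beta>2$ and false for every $\beta<2$.
\end{corollary}

We do not decide the case $\beta=2$; see Section \ref{sec-concl}. Theorem \ref{main} also gives an asymptotic formula for $\int_x^{x+K}\Delta^2(u)\,du$ whenever $\sqrt{x}\,(\log x)^{2+\epsilon}\leq K\leq x$, whereas \eqref{ltupper} requires the exponent $3+\epsilon$.

Voronoi's formula expresses $F(x)$ through double series with the denominators $\sqrt{m}\pm\sqrt{n}$. The most important terms are those with $m$ close to $n$, and they lead to the twisted additive divisor sum
\begin{align*}
\mathcal{D}_h(y,I):=\sum_{n\in I}d(n)d(n+h)\,e\big(2y(\sqrt{n+h}-\sqrt{n})\big).
\end{align*}
Here $e(\theta)=e^{2\pi i\theta}$, $y$ is about $\sqrt{x}$, and $I$ is a subinterval of $[M,2M)$. If the oscillation is ignored, then with $\sigma_{-1}(h)=\sum_{g\mid h}1/g$ we have the familiar bound
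\begin{align}\label{trivial}
\sum_{M\leq n<2M}d(n)d(n+h)\ll\sigma_{-1}(h)M\log^2M\hspace{6mm}(M\geq16,\ 1\leq h\leq\sqrt{M}).
\end{align}
This is enough for \eqref{ltupper}. To go further we need cancellation in $\mathcal{D}_h(y,I)$ for every $y$, even when $M$ is smaller than any fixed power of $y$. It is supplied by the next theorem, which is proved in Section \ref{sec-add}.

\begin{theorem}\label{twisted}
Let $M\geq16$, and let $h$ be an integer with $1\leq h\leq\sqrt{M}$. Suppose that $T:=hy/\sqrt{M}\geq16$, and put $Q:=\min(M,T)$. There is an absolute constant $c>0$ such that, for every interval $I\subset[M,2M)$,
\begin{align}\label{twisted-eq}
\mathcal{D}_h(y,I)\ll\sigma_{-1}^2(h)M\left\{\frac{\log^2T\,\log\log T}{\log Q}+\log^2M\,\exp\left(-\frac{c\log T}{\log\log T}\right)\right\}.
\end{align}
\end{theorem}

The parameter $T$ is the size of the phase. For fixed $h$ and large $T\geq M$, the bound \eqref{twisted-eq} is better than \eqref{trivial} once $\log M$ exceeds a large multiple of $(\log T)^{2/3}(\log\log T)^{1/3}$.

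To see where the difficulty lies, open both divisor functions by the hyperbola method. This splits $\mathcal{D}_h(y,I)$ into sums over arithmetic progressions, whose lengths $L$ range from $1$ to $M$. The method of Vinogradov \cite{vinogradov} and Korobov \cite{korobov} handles a single progression when $\log L\gg(\log T)^{2/3}$. The shorter progressions contain about $M(\log T)^{4/3}$ terms in all, and estimating them trivially leads only to the exponent $7/3$ in Theorem \ref{main}. Hence we must ask whether \emph{a large family of short sums exhibits cancellation, even though its members are too short to be treated one at a time}. The following theorem, proved in Section \ref{sec-short}, says that it does.

\begin{theorem}\label{average}
Let $U\geq2^{30}$ be an integer, let $T\geq Q\geq U^{10000}$ and $N>0$, and put $t:=\lceil\log T/(2\log U)\rceil$. Let $\Omega$ be a finite set. For each $\omega\in\Omega$, let $z_\omega$ be a point of $[\frac13,8]$ and let $\mu_\omega$ be a positive Borel measure on $[\frac13,8]$. Assume that
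\begin{enumerate}
\item[\textup{(i)}] $\mu_\omega$ has total mass between $\frac12$ and $1$, and is supported within distance $Q^{-1/4}$ of $z_\omega$;
\item[\textup{(ii)}] every interval of length $\rho\geq Q^{-1/4}$ contains $z_\omega$ for at most $\rho N$ elements $\omega$.
\end{enumerate}
Then, with an absolute constant $c>0$,
\begin{align}\label{average-eq}
\frac1U\sum_{u=1}^{U}\left|\sum_{\omega\in\Omega}e\left(T\int\Big(1+\frac{zu}{U^2}\Big)^{-1/2}d\mu_\omega(z)\right)\right|\ll N\exp\left(-\frac{c\log Q}{t^2\log t}\right).
\end{align}
\end{theorem}

Observe that the saving is a power of $Q$, which measures the size of the family, and not merely a power of the length $U$. As in the work of Vinogradov and Korobov, we apply H\"older's inequality twice and use Vinogradov's mean value theorem in the variable $u$. However, the points $z_\omega$ have no arithmetic structure, so a second use of the mean value theorem is not available. We replace it by a stable form of the principle, going back to Prony, that a positive measure with few atoms is determined by a few consecutive moments.

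In the rest of the paper, all implied constants are absolute. The letters $c$ and $C$ denote positive absolute constants, which may change from one occurrence to the next, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer.

\section{An averaged form of Vinogradov's method}\label{sec-short}

\subsection{The integral $J_{s,k}(U)$ and two auxiliary inequalities}
Vinogradov's integral is
\begin{align*}
J_{s,k}(U):=\int_{[0,1]^k}\bigg|\sum_{u=1}^{U}e(\alpha_1u+\cdots+\alpha_ku^k)\bigg|^{2s}d\bal.
\end{align*}
Since $k$ will be large, we need a bound in which the dependence on $k$ is explicit. Stechkin \cite{stechkin} (see also \cite[Equation (1.6) and the lines following it]{ford}) proved that for integers $k\geq2$ and $r,U\geq1$,
\begin{align*}
J_{rk,k}(U)\leq\exp\big(C\min(r,k)k^2\log k\big)\,U^{2rk-\frac12k(k+1)+\frac12k^2(1-1/k)^r}.
\end{align*}
The choice $r=\lceil k\log k\rceil$ makes $(1-1/k)^r\leq1/k$. Thus
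\begin{align}\label{vmvt}
J_{s,k}(U)\leq\exp(Ck^3\log k)\,U^{2s-\frac12k(k+1)+k}\hspace{6mm}(s=k\lceil k\log k\rceil).
\end{align}

The first lemma is a standard form of the large sieve in $k$ dimensions; compare Huxley \cite{huxley}. We prove it in order to exhibit the dependence on $k$.

\begin{lemma}\label{sieve}
Let $N_1,\dots,N_k\in\mathbb{N}$, and let $G$ be a trigonometric polynomial on $\mathbb{R}^k/\mathbb{Z}^k$ whose frequencies lie in $\prod_j[-N_j,N_j]$. Let $\mathcal{A}$ be a finite family of points of $\mathbb{R}^k$, with repetitions allowed. Suppose that for each $\bal\in\mathcal{A}$, at most $K$ members $\bal'$ of $\mathcal{A}$ satisfy $\|\alpha_j-\alpha_j'\|\leq1/N_j$ for all $j$. Then
\begin{align*}
\sum_{\bal\in\mathcal{A}}|G(\bal)|^2\leq C^kKN_1\cdots N_k\int_{[0,1]^k}|G(\bth)|^2\,d\bth.
\end{align*}
\end{lemma}
\begin{proof}
The de la Vall\'ee Poussin kernel $\Phi_n$ has Fourier coefficients equal to $1$ on $[-n,n]$, and satisfies $\int_0^1|\Phi_n|\leq3$ and $\Phi_n(\theta)\ll n/(1+n^2\|\theta\|^2)$. Put $\Phi(\bth)=\prod_j\Phi_{N_j}(\theta_j)$. Then $G=G*\Phi$, and the Cauchy--Schwarz inequality gives
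\begin{align*}
|G(\bal)|^2\leq3^k\int_{[0,1]^k}|G(\bth)|^2\,|\Phi(\bal-\bth)|\,d\bth.
\end{align*}
For fixed $\bth$, divide the torus into boxes with sides $1/N_1,\dots,1/N_k$, one of which has a vertex at $\bth$. Each box contains at most $K$ members of $\mathcal{A}$. Therefore $\sum_{\bal\in\mathcal{A}}|\Phi(\bal-\bth)|\leq K\prod_j(CN_j)$, and the lemma follows.
\end{proof}

The second lemma recovers points from moments.

\begin{lemma}\label{moments}
Let $p,j_0\in\mathbb{N}$, $0<\varepsilon<1$ and $z_1,\dots,z_p\in[\frac13,8]$, and put $P(z):=\prod_{i=1}^p(z-z_i)$. Let $\mu$ and $\mu'$ be finite positive measures on $[\frac13,8]$. Suppose that $\mu$ has mass at most $p$, that it is supported within distance $\varepsilon$ of $\{z_1,\dots,z_p\}$, and that
\begin{align*}
\left|\int z^j\,d\mu-\int z^j\,d\mu'\right|\leq\varepsilon\hspace{6mm}(j_0\leq j\leq j_0+2p).
\end{align*}
Then $\int P^2\,d\mu'\leq2p\cdot24^{j_0}\,81^p\,\varepsilon$.
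\end{lemma}
\begin{proof}
The sum of the absolute values of the coefficients of $P^2$ is at most $81^p$, and $P^2\leq64^p\varepsilon^2$ on the support of $\mu$. Hence
\begin{align*}
3^{-j_0}\int P^2\,d\mu'\leq\int z^{j_0}P^2\,d\mu'\leq\int z^{j_0}P^2\,d\mu+81^p\varepsilon\leq p\,8^{j_0}64^p\varepsilon^2+81^p\varepsilon\leq2p\cdot8^{j_0}81^p\varepsilon,
\end{align*}
as required.
\end{proof}

\subsection{Cancellation in a family of short sums}

\begin{proof}[Proof of Theorem \textup{\ref{average}}]
The hypotheses imply that
\begin{align*}
t\geq5000,\hspace{5mm}U^{2t-2}<T\leq U^{2t},\hspace{5mm}8\leq U^{1/10},\hspace{5mm}|\Omega|\leq8N.
\end{align*}
We may assume that
\begin{align}\label{Qlarge}
\log Q\geq C_1t^2\log t
\end{align}
with a sufficiently large absolute constant $C_1$, because otherwise \eqref{average-eq} follows from $|\Omega|\leq8N$. Set
\begin{align*}
k=3t,\hspace{5mm}s=k\lceil k\log k\rceil,\hspace{5mm}p=\lfloor t/10\rfloor,\hspace{5mm}j_0=\lceil6t/5\rceil,
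\end{align*}
and note that $j_0+2p\leq3t/2$ and $k\leq33p$.

We begin by replacing the phase with a polynomial. By the binomial series, it equals $\sum_{j\geq0}\alpha_j(\omega)u^j$, where
\begin{align}\label{alpha}
\alpha_j(\omega):=\binom{-1/2}{j}\frac{T}{U^{2j}}\int z^j\,d\mu_\omega(z),\hspace{8mm}\frac1{2j+1}\leq\left|\binom{-1/2}{j}\right|\leq1.
\end{align}
In particular,
\begin{align}\label{alphasize}
|\alpha_j(\omega)|\leq U^{2t-1.9j}.
\end{align}
For $u\leq U$, the terms with $j>k$ therefore contribute at most $2U^{2t-0.9k}\leq2T^{-1/3}$. Omitting them changes the left-hand side of \eqref{average-eq} by $O(NQ^{-1/3})$, which is acceptable. It remains to estimate
\begin{align*}
\Sigma:=\frac1{NU}\sum_{u=1}^U\bigg|\sum_{\omega\in\Omega}e\bigg(\sum_{j=0}^k\alpha_j(\omega)u^j\bigg)\bigg|.
\end{align*}

For $\bom=(\omega_1,\dots,\omega_p)\in\Omega^p$, write
\begin{align*}
\mu_{\bom}:=\sum_{i=1}^p\mu_{\omega_i},\hspace{6mm}\alpha_j(\bom):=\sum_{i=1}^p\alpha_j(\omega_i),\hspace{6mm}\bal(\bom):=(\alpha_1(\bom),\dots,\alpha_k(\bom)).
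\end{align*}
By H\"older's inequality, there are complex numbers $\epsilon_u$ of modulus $1$ such that
\begin{align}\label{holder1}
\Sigma^p\leq\frac1{N^pU}\sum_{u=1}^U\epsilon_u\bigg(\sum_{\omega\in\Omega}e\bigg(\sum_{j=0}^k\alpha_j(\omega)u^j\bigg)\bigg)^p\leq\frac1{N^p}\sum_{\bom\in\Omega^p}|W(\bal(\bom))|,
\end{align}
where
\begin{align*}
W(\bal):=\frac1U\sum_{u=1}^U\epsilon_u\,e(\alpha_1u+\cdots+\alpha_ku^k).
\end{align*}
Let $\rho:=2Q^{-1/(24p)}$. We call $\bom$ \emph{separated} if $|z_{\omega_i}-z_{\omega_l}|\geq\rho$ whenever $i\neq l$. By (ii), the number of tuples which are not separated is at most
\begin{align}\label{notsep}
\binom p2(8N)^{p-1}\cdot2\rho N\leq p^2\rho\,(8N)^p.
\end{align}

Next, fix a separated $\bom$. We claim that the number of $\bom'\in\Omega^p$ satisfying
\begin{align}\label{close}
\|\alpha_j(\bom)-\alpha_j(\bom')\|\leq U^{-j}\hspace{6mm}(1\leq j\leq k)
\end{align}
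is at most
\begin{align}\label{Kdef}
K:=\big(4pQ^{-1/24}N\big)^p.
\end{align}
Suppose that \eqref{close} holds, and let $j_0\leq j\leq j_0+2p$. By \eqref{alphasize}, both $|\alpha_j(\bom)|$ and $|\alpha_j(\bom')|$ are at most $pU^{-0.28t}\leq\frac14$. For these $j$ we may thus replace $\|\cdot\|$ by the absolute value in \eqref{close}. Then \eqref{alpha} gives
\begin{align*}
\left|\int z^j\,d\mu_{\bom}-\int z^j\,d\mu_{\bom'}\right|\leq\frac{(2j+1)U^j}{T}\leq\frac{(3t+1)U^{3t/2}}{T}\leq T^{-1/5}\leq Q^{-1/5},
\end{align*}
where we used $T^{4/5}>U^{1.6t-1.6}$ and $3t+1\leq U^{0.1t-1.6}$. Apply Lemma \ref{moments} with $\varepsilon=Q^{-1/5}$ and $P(z)=\prod_i(z-z_{\omega_i})$. In view of \eqref{Qlarge}, it yields
\begin{align*}
\int P^2\,d\mu_{\bom'}\leq e^{Ct}Q^{-1/5}\leq\tfrac12Q^{-1/6}.
\end{align*}
Each $\mu_{\omega_i'}$ has mass at least $\frac12$, so its support contains a point $z$ with $|P(z)|\leq Q^{-1/12}$. Choose a zero of $P$ nearest to $z$. Since $\bom$ is separated, each of the other $p-1$ zeros is at distance at least $\rho/2$ from $z$. The distance from $z$ to the chosen zero is therefore at most
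\begin{align*}
Q^{-1/12}(2/\rho)^{p-1}\leq Q^{-1/24}.
\end{align*}
By (i), each $z_{\omega_i'}$ thus lies within $2Q^{-1/24}$ of one of the $p$ zeros of $P$. By (ii), this leaves at most $4pQ^{-1/24}N$ possibilities for each $\omega_i'$, which proves the claim.

Now apply Lemma \ref{sieve} with $G=W^s$ and $N_j=sU^j$ to the points $\bal(\bom)$ with $\bom$ separated. By orthogonality, $\int|W|^{2s}\leq U^{-2s}J_{s,k}(U)$. Hence \eqref{vmvt} and \eqref{Kdef} give
\begin{align*}
\sum_{\bom\ \textup{separated}}|W(\bal(\bom))|^{2s}\leq(Cs)^k(4p)^p\exp(Ck^3\log k)\cdot U^k\cdot Q^{-p/24}N^p.
\end{align*}
Here $(Cs)^k(4p)^p\exp(Ck^3\log k)\leq\exp(Cpt^2\log t)\leq Q^{p/300}$ by \eqref{Qlarge}, and also $U^k\leq U^{33p}\leq Q^{p/300}$. So the sum is at most $Q^{-p/30}N^p$. A second application of H\"older's inequality shows that
\begin{align}\label{holder2}
\sum_{\bom\ \textup{separated}}|W(\bal(\bom))|\leq(8N)^pQ^{-p/(60s)}.
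\end{align}
For the remaining tuples we use $|W|\leq1$. From \eqref{holder1}, \eqref{notsep} and \eqref{holder2}, we conclude that
\begin{align*}
\Sigma\leq8(p^2\rho)^{1/p}+8Q^{-1/(60s)}\ll Q^{-1/(24p^2)}+Q^{-1/(60s)}.
\end{align*}
Since $p\leq t$ and $s\ll t^2\log t$, this proves \eqref{average-eq}.
\end{proof}

\begin{remark}
The factors $\epsilon_u$ allow us to avoid complex conjugates in \eqref{holder1}. This keeps the measures $\mu_{\bom}$ positive, which is what Lemma \ref{moments} needs.
\end{remark}

\section{The twisted additive divisor sum $\mathcal{D}_h(y,I)$}\label{sec-add}

In this section we keep the notation of Theorem \ref{twisted}, and write
\begin{align}\label{fdef}
f(n):=2y(\sqrt{n+h}-\sqrt n)=y\int_0^h\frac{d\tau}{\sqrt{n+\tau}}.
\end{align}

\subsection{Decomposition into arithmetic progressions}\label{sec-decomp}
Unless $m$ is a square, $d(m)$ is twice the number of divisors of $m$ below $\sqrt m$. The $n\in I$ for which $n$ or $n+h$ is a square contribute $O(M^{2/3})$, by the divisor bound. A divisor of $n$ and a divisor of $n+h$ can be written uniquely as $ga$ and $gb$ with $(a,b)=1$, and then $g\mid h$. Therefore
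\begin{align}\label{decomp}
\mathcal{D}_h(y,I)=4\sum_{g\mid h}\sum_{A,B}\ \sum_{(a,b,n)\in\Omega(g,A,B)}e(f(n))+O(M^{2/3}).
\end{align}
Here $A$ and $B$ run over $1,2,4,\dots$, and $\Omega(g,A,B)$ is the set of triples of integers $(a,b,n)$ with
\begin{gather*}
A\leq a<2A,\hspace{5mm}B\leq b<2B,\hspace{5mm}(a,b)=1,\hspace{5mm}n\in I,\\
ga\mid n,\hspace{5mm}gb\mid n+h,\hspace{5mm}(ga)^2<n,\hspace{5mm}(gb)^2<n+h.
\end{gather*}
For fixed $a$ and $b$, the admissible $n$ are the members of one residue class modulo $gab$ which lie in a subinterval of $I$. Their number is at most $L+1$, where
\begin{align*}
L:=\frac{M}{gAB}.
\end{align*}
We consider only non-empty sets $\Omega(g,A,B)$. For these, $gA<\sqrt{2M}$ and $gB<\sqrt{3M}$. Hence $\frac13<L\leq M$ and
\begin{align}\label{boxsize}
|\Omega(g,A,B)|\leq AB(L+1)\leq4M/g.
\end{align}
For fixed $g$, the values of $L$ lie in a geometric progression of ratio $2$. Moreover, $\sqrt{M/3}/L<A<\sqrt{2M}$, so that
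\begin{align}\label{boxcount}
\textup{each value of $L$ arises from $O(\log(L+2))$ pairs $(A,B)$.}
\end{align}
In particular, there are $O(\log^2M)$ pairs in all. Since \eqref{decomp} also holds for $y=0$, this recovers \eqref{trivial}.

\subsection{The spacing of the ratios $ab/n$}
For $\omega=(a,b,n)\in\Omega(g,A,B)$, define
\begin{align*}
\xi_\omega:=\frac{Lgab}{n}=\frac{Mab}{ABn}\in\left(\tfrac12,4\right).
\end{align*}
The next lemma will provide hypothesis (ii) of Theorem \ref{average}.

\begin{lemma}\label{spacing}
Let $\lambda\in\mathbb{R}$ and $\rho\geq M^{-1/4}$. The number of $\omega\in\Omega(g,A,B)$ with $|\xi_\omega-\lambda|\leq\rho$ is $O(\sigma_{-1}(h)\rho M/g)$.
\end{lemma}
\begin{proof}
By \eqref{boxsize}, we may suppose that $\rho\leq\frac1{100}$. We may then also suppose that $\lambda>0.49$, since otherwise there is no such $\omega$. Write $n=gaa'$ and $n+h=gbb'$, so that
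\begin{align}\label{det}
bb'-aa'=h/g.
\end{align}
We have $Lb/a'=\xi_\omega$ and $La/b'=\xi_\omega n/(n+h)$. These numbers differ by at most $4h/M\leq4\rho$, so both are within $5\rho$ of $\lambda$.

Suppose first that $A\geq B$. For given $b$, the condition $|Lb/a'-\lambda|\leq5\rho$ confines $a'$ to an interval of length $O(\rho LB)$. By \eqref{det}, the number $q=(a',b)$ divides $h$. When $b$ and $a'$ are both given, \eqref{det} confines $a$ to one residue class modulo $b/q$, which leaves at most $2qA/B$ values of $a$. Finally, $a$ and $a'$ determine $n$. The required number is therefore
\begin{align*}
\ll\sum_{q\mid h}\frac Bq\left(\frac{\rho LB}q+1\right)\frac{qA}B=\sigma_{-1}(h)\frac{\rho M}g+d(h)A.
\end{align*}
Since $d(h)\leq2M^{1/4}$ and $A\ll\sqrt M/g$, the last term is $O(\rho M/g)$.

If $A<B$, we use the condition $|La/b'-\lambda|\leq5\rho$ instead, and argue in the same way with $(a,a',A)$ and $(b,b',B)$ interchanged.
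\end{proof}

\subsection{Cancellation along the progressions}
Define $\ell\geq1$ by
\begin{align*}
\ell^2:=\frac{\log^2T\,\log\log T}{\log Q}.
\end{align*}

\begin{lemma}\label{box}
Let $V:=\min\big(L^{1/2},Q^{1/10000}\big)$. Then
\begin{align*}
\sum_{(a,b,n)\in\Omega(g,A,B)}e(f(n))\ll\sigma_{-1}(h)\frac Mg\left\{\frac1V+\exp\left(-\frac{c\log^2V}{\ell^2}\right)\right\}.
\end{align*}
\end{lemma}
\begin{proof}
Write $\Omega=\Omega(g,A,B)$. If $V<2^{30}$, the assertion follows from \eqref{boxsize}. Otherwise put
\begin{align*}
U:=\lfloor V\rfloor,\hspace{6mm}v:=\lceil L/U^2\rceil,\hspace{6mm}\kappa:=vU^2/L.
\end{align*}
Then $U\geq2^{30}$, $T\geq Q\geq U^{10000}$ and $1\leq\kappa\leq2$. For $\omega=(a,b,n)$, let $r_\omega:=vgab$. If $1\leq u\leq U$, then replacing $n$ by $n+r_\omega u$ shifts each of the progressions of Section \ref{sec-decomp} by $vu$ places. This changes the sum in the lemma by at most $2ABvU\leq4M/(gU)$. Averaging over $u$, we get
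\begin{align}\label{shift}
\sum_{\omega\in\Omega}e(f(n))=\frac1U\sum_{u=1}^U\sum_{\omega\in\Omega}e(f(n+r_\omega u))+O\left(\frac M{gV}\right).
\end{align}

Let $\mu_\omega$ be the image of the measure $h^{-1}\sqrt{M/(n+\tau)}\,d\tau$ on $[0,h]$ under the map
\begin{align*}
\tau\longmapsto\frac{U^2r_\omega}{n+\tau}=\frac{\kappa Mab}{AB(n+\tau)}\in\left[\tfrac13,8\right],
\end{align*}
and let $z_\omega:=\kappa\xi_\omega$ be the image of $\tau=0$. Since $y=T\sqrt M/h$, it follows from \eqref{fdef} that
\begin{align*}
f(n+r_\omega u)=T\int\Big(1+\frac{zu}{U^2}\Big)^{-1/2}d\mu_\omega(z).
\end{align*}
The mass of $\mu_\omega$ lies between $1/\sqrt3$ and $1$. As $M\geq Q\geq U^{10000}$, its support is within distance $8h/M\leq8M^{-1/2}\leq Q^{-1/4}$ of $z_\omega$. Thus hypothesis (i) of Theorem \ref{average} holds. By Lemma \ref{spacing} and the inequality $Q^{-1/4}\geq M^{-1/4}$, hypothesis (ii) holds with $N=C\sigma_{-1}(h)M/g$.

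The parameter $t$ of that theorem satisfies $t\ll\log T/\log V$ and $t\leq\log T$. Consequently,
\begin{align*}
\frac{\log Q}{t^2\log t}\gg\frac{\log^2V}{\ell^2}.
\end{align*}
Inserting \eqref{average-eq} in \eqref{shift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{twisted}}]
Fix $g\mid h$. We sum the expression in braces in Lemma \ref{box} over $A$ and $B$. By \eqref{boxcount}, the pairs with $V=L^{1/2}$ contribute
\begin{align*}
\ll\sum_L\log(L+2)\left\{L^{-1/2}+\exp\left(-\frac{c\log^2L}{\ell^2}\right)\right\}\ll\ell^2,
\end{align*}
since $L>\frac13$ runs through a geometric progression of ratio $2$. The other pairs contribute
\begin{align*}
\ll\log^2M\left\{Q^{-1/10000}+\exp\left(-\frac{c\log^2Q}{\ell^2}\right)\right\}.
\end{align*}
If $Q=M$, this is $O(\ell^2)$, because $ue^{-cu}$ is bounded for $u\geq0$. If $Q=T$, then $\log^2Q/\ell^2=\log T/\log\log T$, and we obtain the second term in the braces of \eqref{twisted-eq}. Now multiply by $\sigma_{-1}(h)M/g$, sum over $g\mid h$, and use \eqref{decomp}.
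\end{proof}

\section{The remainder $F(x)$ and its double series}\label{sec-mean}

Throughout this section $X$ is sufficiently large, and
\begin{align*}
Y:=\sqrt X,\hspace{5mm}X_1:=X\log^6X,\hspace{5mm}\delta:=X_1^{-1/2},\hspace{5mm}w(u):=\frac{\sin(4\pi\delta\sqrt u)}{4\pi\delta\sqrt u}.
\end{align*}
For $u>0$, we have
\begin{align}\label{wbounds}
w^2(u)\leq\min(1,X_1/u),\hspace{6mm}1-w^2(u)\ll\min(1,u/X_1),\hspace{6mm}w'(u)\ll1/u.
\end{align}
We shall use the estimate $\sum_{n\leq u}d^2(n)\ll u\log^3(2u)$, valid for $u\geq1$, without further comment.

\subsection{From Voronoi's formula to the double series $R(y)$}
Put $b_n:=d(n)w(n)n^{-3/4}$ and
\begin{align}\label{Rdef}
R(y):=\sum_{m\neq n}b_mb_n\frac{\sin\big(4\pi y(\sqrt m-\sqrt n)\big)}{\sqrt m-\sqrt n}-\sum_{m,n}b_mb_n\frac{\cos\big(4\pi y(\sqrt m+\sqrt n)\big)}{\sqrt m+\sqrt n},
\end{align}
where $m$ and $n$ run over the positive integers. Since $\sum|b_n|<\infty$, both series and their termwise derivatives converge absolutely and uniformly for bounded $y$.

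\begin{proposition}\label{reduction}
We have
\begin{align*}
F(4X)-F(X)\ll X\Big(1+\max_{Y\leq y\leq2Y}|R(y)|\Big).
\end{align*}
\end{proposition}
\begin{proof}
Voronoi's formula \cite[Chapter 3]{ivic}, combined with the asymptotic expansions of the Bessel functions, states that for non-integral $x\geq1$,
\begin{align}\label{voronoi}
\Delta(x)=\frac14+\frac{x^{1/4}}{\pi\sqrt2}\sum_{n=1}^\infty\frac{d(n)}{n^{3/4}}\cos\left(4\pi\sqrt{nx}-\frac\pi4\right)+O(x^{-1/4}).
\end{align}
The series converges boundedly on compact subintervals of $(0,\infty)$, so it may be integrated term by term. In particular, $\int_X^{4X}(\Delta(x)-\frac14)\,dx\ll X^{3/4}$. With $G(y):=y^{-1/2}(\Delta(y^2)-\frac14)$, it follows that
\begin{align}\label{step1}
\int_X^{4X}\Delta^2(x)\,dx=2\int_Y^{2Y}y^2G^2(y)\,dy+O(X).
\end{align}

We now smooth $G$. For any locally integrable $\phi$, write $\phi_\delta(y):=\frac1{2\delta}\int_{-\delta}^\delta\phi(y+u)\,du$. Dirichlet's bound gives $G\ll Y^{1/2}$ on $[Y-1,2Y+1]$. Hence
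\begin{align}\label{step2}
\int_Y^{2Y}y^2G^2(y)\,dy=\int_Y^{2Y}y^2(G^2)_\delta(y)\,dy+O(\delta Y^3),
\end{align}
and $\delta Y^3\leq X$. Next,
\begin{align*}
(G^2)_\delta(y)-(G_\delta(y))^2=\frac1{8\delta^2}\int_{-\delta}^\delta\int_{-\delta}^\delta\big(G(y+u)-G(y+v)\big)^2du\,dv.
\end{align*}
On $[Y-1,2Y+1]$, the function $G$ jumps by $d(n)n^{-1/4}$ at the points $\sqrt n$, which are more than $2\delta$ apart. Between these points, $G'\ll Y^{1/2}\log X$. Thus for $Y\leq y\leq2Y$ the integrand is
\begin{align*}
\ll\delta^2Y\log^2X+\frac1Y\sum_{|\sqrt n-y|\leq\delta}d^2(n).
\end{align*}
Since $\delta Y=\log^{-3}X$, we obtain
\begin{align}\label{step3}
\int_Y^{2Y}y^2\big((G^2)_\delta(y)-(G_\delta(y))^2\big)\,dy\ll\delta^2Y^4\log^2X+\delta Y\sum_{n\leq5X}d^2(n)\ll X.
\end{align}

Averaging \eqref{voronoi} shows that $G_\delta(y)=D(y)+O(1/Y)$ on $[Y,2Y]$, where
\begin{align*}
D(y):=\frac1{\pi\sqrt2}\sum_{n=1}^\infty b_n\cos\left(4\pi y\sqrt n-\frac\pi4\right).
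\end{align*}
Cram\'er's theorem and the Cauchy--Schwarz inequality give $\int_Y^{2Y}|G_\delta(y)|\,dy\ll Y$. Therefore
\begin{align}\label{step4}
\int_Y^{2Y}y^2(G_\delta(y))^2\,dy=\int_Y^{2Y}y^2D^2(y)\,dy+O(X).
\end{align}
Squaring the series for $D(y)$, we find that
\begin{align*}
D^2(y)=\frac1{4\pi^2}\sum_{n=1}^\infty b_n^2+\frac{R'(y)}{16\pi^3}.
\end{align*}
By \eqref{wbounds},
\begin{align*}
\sum_{n=1}^\infty b_n^2=\sum_{n=1}^\infty\frac{d^2(n)}{n^{3/2}}+O\left(\frac{\log^3X_1}{\sqrt{X_1}}\right)=\frac{\zeta^4(3/2)}{\zeta(3)}+O\left(\frac1Y\right).
\end{align*}
Together with \eqref{step1}--\eqref{step4} and the definition \eqref{meansquare} of $F$, these formulas give
\begin{align*}
F(4X)-F(X)=\frac1{8\pi^3}\int_Y^{2Y}y^2R'(y)\,dy+O(X).
\end{align*}
An integration by parts finishes the proof.
\end{proof}

\subsection{A bound for $R(y)$ in terms of correlations}
That neighbouring frequencies should be estimated through $d(n)d(n+h)$, rather than through $d^2(n)$, is the idea behind the work of Lau and Tsang \cite{lt1995,lt2009}. We use it in the following form, which retains the phases. The proof is that of the Erd\H{o}s--Tur\'an inequality.

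\begin{lemma}\label{hilbert}
Let $(a_n)$ be a finitely supported sequence of complex numbers, and let $H\in\mathbb{N}$. Then
\begin{align*}
\sum_{m\neq n}\frac{a_m\overline{a_n}}{m-n}\ll\frac1H\sum_n|a_n|^2+\sum_{h=1}^H\frac1h\bigg|\sum_na_{n+h}\overline{a_n}\bigg|.
\end{align*}
\end{lemma}
\begin{proof}
Let $\psi(\theta)=\theta-\frac12$ for $0<\theta<1$. The left-hand side equals
\begin{align*}
2\pi i\int_0^1\psi(\theta)\bigg|\sum_na_ne(n\theta)\bigg|^2d\theta.
\end{align*}
By a theorem of Vaaler \cite{vaaler} (see also \cite[Theorem A.6]{gk}), there are real trigonometric polynomials $\psi^\pm$ of degree at most $H$ with $\psi^-\leq\psi\leq\psi^+$, whose constant terms are $O(1/H)$ and whose $h$th coefficients are $O(1/|h|)$ for $h\neq0$. Bound the integral from above and below by replacing $\psi$ with $\psi^\pm$, and integrate term by term.
\end{proof}

From now on, $M$ runs over $1,2,4,\dots$. For fixed $y$ and for $h\geq0$, put
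\begin{align*}
a_n:=\frac{d(n)w(n)}{\sqrt n}\,e(2y\sqrt n),\hspace{8mm}\Gamma_h(M):=\max_I\bigg|\sum_{n\in I}a_{n+h}\overline{a_n}\bigg|,
\end{align*}
the maximum being over all intervals $I\subset[M,2M)$.

\begin{proposition}\label{correlations}
For every $H\in\mathbb{N}$,
\begin{align}\label{Rbound}
R(y)\ll\sum_M\bigg\{\frac{\Gamma_0(M)}{\min(H,M)}+\sum_{h=1}^H\frac{\Gamma_h(M)}h\bigg\}.
\end{align}
\end{proposition}
\begin{proof}
It suffices to treat the partial sums of \eqref{Rdef} over $m,n\leq n_0$, uniformly in $n_0$. Replacing $a_n$ by $0$ for $n>n_0$ does not increase any $\Gamma_h(M)$, so we may regard $(a_n)$ as finitely supported. Then
\begin{align*}
R(y)=\textup{Im}\sum_{m\neq n}\frac{a_m\overline{a_n}}{(mn)^{1/4}(\sqrt m-\sqrt n)}-\textup{Re}\sum_{m,n}\frac{a_ma_n}{(mn)^{1/4}(\sqrt m+\sqrt n)}.
\end{align*}
With $u=\log(m/n)$, the two kernels can be written as
\begin{align*}
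\frac1{(mn)^{1/4}(\sqrt m-\sqrt n)}&=\frac2{m-n}+\frac{\phi_1(u)}{\sqrt{mn}},&\phi_1(u)&:=\frac{\tanh(u/8)}{2\cosh(u/4)},\\
\frac1{(mn)^{1/4}(\sqrt m+\sqrt n)}&=\frac{\phi_2(u)}{\sqrt{mn}},&\phi_2(u)&:=\frac1{2\cosh(u/4)}.
\end{align*}
By Lemma \ref{hilbert}, the contribution of $2/(m-n)$ is bounded by the right-hand side of \eqref{Rbound}.

Since $\phi_1(0)=0$, the terms $m=n$ may be included in the sum involving $\phi_1$. The functions $\phi_1,\phi_2$ and their first two derivatives are $O(e^{-|u|/4})$. Let $S(M):=M^{-1/2}\max_I|\sum_{n\in I}a_n|$, with $I\subset[M,2M)$ as before. Partial summation over $m\in[M,2M)$ and $n\in[M',2M')$ shows that $\phi_1$ and $\phi_2$ contribute
\begin{align*}
\ll\sum_{M,M'}\min\left(\frac M{M'},\frac{M'}M\right)^{1/4}S(M)S(M')\ll\sum_MS^2(M).
\end{align*}
Finally, van der Corput's inequality \cite[Lemma 2.5]{gk}, with $H'=\min(H,M)$ shifts, gives
\begin{align*}
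S^2(M)\ll\frac1{H'}\sum_{0\leq h<H'}\Gamma_h(M)\leq\frac{\Gamma_0(M)}{\min(H,M)}+\sum_{h=1}^H\frac{\Gamma_h(M)}h.
\end{align*}
This proves \eqref{Rbound}.
\end{proof}

\subsection{The upper bound for $F(x)$}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Let $Y\leq y\leq2Y$, and take $H=\lceil\log^4X\rceil$ in Proposition \ref{correlations}. By \eqref{wbounds}, we have $\Gamma_0(M)\ll\log^3(2M)\min(1,X_1/M)$. Hence
\begin{align}\label{diag}
\sum_M\frac{\Gamma_0(M)}{\min(H,M)}\ll1+\frac{\log^4X}H\ll1.
\end{align}
Now fix $h$ with $1\leq h\leq H$. We split the sum of $\Gamma_h(M)$ at the points
\begin{align*}
M_0:=\exp\big(\sqrt{\log X}\big),\hspace{8mm}M_1:=X\exp\big(-(\log\log X)^2\big).
\end{align*}
Note that $H\leq\sqrt{M_0}$, as $X$ is large.

For small $M$, the Cauchy--Schwarz inequality gives
\begin{align}\label{small}
\sum_{M<M_0}\Gamma_h(M)\leq\sum_{n<2M_0}|a_na_{n+h}|\leq\sum_{n\leq3M_0}\frac{d^2(n)}n\ll\log^4M_0=\log^2X.
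\end{align}
For large $M$, we use \eqref{trivial} and \eqref{wbounds}. Since $\log(X_1/M_1)\ll(\log\log X)^2$,
\begin{align}\label{large}
\sum_{M>M_1}\Gamma_h(M)\ll\sigma_{-1}(h)\sum_{M>M_1}\log^2M\,\min\left(1,\frac{X_1}M\right)\ll\sigma_{-1}(h)\log^2X\,(\log\log X)^2.
\end{align}

Let $M_0\leq M\leq M_1$. By \eqref{wbounds}, the function $w(u)w(u+h)/\sqrt{u(u+h)}$ is $O(1/M)$ on $[M,2M]$, and so is its total variation there. Partial summation therefore yields
\begin{align*}
\Gamma_h(M)\ll\frac1M\max_I|\mathcal{D}_h(y,I)|.
\end{align*}
We apply Theorem \ref{twisted}. Its parameter $T=hy/\sqrt M$ satisfies
\begin{align*}
\exp\big(\tfrac12(\log\log X)^2\big)\leq T\leq X.
\end{align*}
The lower bound shows that the second term in the braces of \eqref{twisted-eq} is $O(1)$. The upper bound, together with $M\leq X$, gives
\begin{align*}
\frac{\log^2T}{\log Q}=\max\left(\frac{\log^2T}{\log M},\log T\right)\leq\frac{\log^2X}{\log M}.
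\end{align*}
Consequently,
\begin{align}\label{middle}
\sum_{M_0\leq M\leq M_1}\Gamma_h(M)\ll\sigma_{-1}^2(h)\sum_{M_0\leq M\leq M_1}\frac{\log^2X\,\log\log X}{\log M}\ll\sigma_{-1}^2(h)\log^2X\,(\log\log X)^2.
\end{align}

It remains to sum over $h$. Since $\textup{lcm}(g,q)\geq\sqrt{gq}$,
\begin{align}\label{hsum}
\sum_{h=1}^H\frac{\sigma_{-1}^2(h)}h\leq(1+\log H)\sum_{g,q\geq1}\frac1{gq\,\textup{lcm}(g,q)}\ll\log\log X.
\end{align}
Substituting \eqref{diag}--\eqref{hsum} in \eqref{Rbound}, we get $R(y)\ll\log^2X\,(\log\log X)^3$, uniformly for $Y\leq y\leq2Y$. By Proposition \ref{reduction}, there is thus an absolute constant $X_0$ such that
\begin{align*}
F(4X)-F(X)\ll X\log^2X\,(\log\log X)^3\hspace{6mm}(X\geq X_0).
\end{align*}
Sum this over those $X=x/4^j$, $j\geq1$, which are at least $X_0$. Since $F$ is bounded on $[1,4X_0]$, the theorem follows.
\end{proof}

\begin{remark}
If \eqref{trivial} is used in place of Theorem \ref{twisted} for $M_0\leq M\leq M_1$, the above argument gives exactly the bound \eqref{ltupper} of Lau and Tsang.
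\end{remark}

\section{Concluding remarks}\label{sec-concl}

The power of $\log x$ in the remainder of \eqref{meansquare} is now known, and the upper and lower bounds for $F(x)$ differ by the factor $(\log\log x)^3$. We end with some questions that we have not been able to answer.

\vspace{0.2cm}
\noindent
(1) Is $F(x)\ll x\log^2x$? The three factors $\log\log x$ in Theorem \ref{main} have separate origins: the factor $\log t$ in Theorem \ref{average}, the sum over $M$ in \eqref{middle}, and the sum over $h$ in \eqref{hsum}.

\vspace{0.2cm}
\noindent
(2) Does Tsang's relation $F(x)\sim-x\log^2x/(4\pi^2)$ hold without an exceptional set? We have no cancellation in $\mathcal{D}_1(y,I)$ for $\log M\leq(\log x)^{2/3}$, and the trivial estimate for the contribution of this range is already of order $x\log^2x$. An affirmative answer thus seems to require bounds for exponential sums beyond the range of Vinogradov and Korobov.

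\vspace{0.2cm}
\noindent
(3) What is the analogue of Corollary \ref{exponent} for the Gauss circle problem? Let $r(n)$ be the number of representations of $n$ as a sum of two squares. For fixed $h$, the product $r(n)r(n+h)$ is bounded on average. The short progressions, which we could afford to estimate trivially, would then contribute more than the trivial bound for the whole sum, so they need a different treatment.

\end{document}
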